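\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Mer}{Mer}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
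\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title{\textbf{On the quasicompactness of moduli stacks of meromorphic $G$-connections over a projective variety}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety in characteristic zero, $D$ a reduced divisor with arbitrary singularities, and $G$ a linear algebraic group. We prove that the flat logarithmic $G$-connections with given residue classes along $D$ form an algebraic stack of finite type. No Chern classes are fixed and no stability is imposed. Flatness is unnecessary if $D$ has simple normal crossings, but it cannot be dropped in general. We also prove boundedness for flat connections with irregular singularities whose formal type is prescribed only at the generic points of $D$.
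\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected projective variety over a field $k$ of characteristic $0$. Being of finite type can be tested after extending the ground field, so we take $k$ algebraically closed. Let $D=\sum_{i\in I}D_i$ be a reduced divisor and let $G$ be a linear algebraic group. For each component $D_i$, choose an adjoint orbit $O_i$ in the Lie algebra of $G$. We write $\Conn_G^{D,O_i}(X)$ for the stack of logarithmic $G$-connections with residue class $O_i$ along $D_i$, and $\Flat_G^{D,O_i}(X)$ for the closed substack of flat ones.

When $X$ is a curve and $G$ is connected, Fernandez Herrero \cite{FH} proved that $\Conn_G^{D,O_i}(X)$ is of finite type. On a curve this is a question about Harder--Narasimhan polygons. In higher dimension one must also control the second Chern class. Moreover connections can have curvature, and the residues carry no direct information about the singular points of $D$. We show that data at the generic points of $D$ are nevertheless enough, even for irregular singularities.

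\begin{thm*}[= Theorem \ref{thm:main}]
Let $X$ be a smooth projective variety of any dimension, $D$ any reduced divisor, and $G$ any linear algebraic group, possibly disconnected.
\begin{enumerate}[(i)]
\item The stack $\Flat_G^{D,O_i}(X)$ is of finite type over $k$.
\item If $D$ has simple normal crossings outside a subset of codimension $3$ in $X$, then the whole stack $\Conn_G^{D,O_i}(X)$ is of finite type over $k$.
\item For each $N$, the flat meromorphic $G$-connections that are split of order at most $N$, with formal residue classes $O_i$, form a bounded set.
\item The flat meromorphic $G$-connections with a prescribed formal type at the generic point of each $D_i$ form a bounded set.
\end{enumerate}
\end{thm*}

Here a bounded set is one contained in an open substack of finite type. The condition in (iii) is that the connection looks like $dQ+(\text{logarithmic})$ at the generic points of $D$, where $Q$ is diagonal with a pole of order at most $N$. In (iv) the formal type is arbitrary. See Definition \ref{defn:G}.

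The hypotheses cannot simply be removed. For five lines in $\mathbb{P}^2$ with two triple points, $\Conn_{\GL_2}^{D,O_i}(\mathbb{P}^2)$ need not be quasicompact (Example \ref{ex:lines}). So one may give up flatness or normal crossings, but not both. Also, it is not enough to prescribe the formal type on curves transversal to $D$, even for flat connections with a simple pole on a line (Example \ref{ex:simple}).

Semistable flat logarithmic connections with fixed Hilbert polynomial were shown to be bounded by Nitsure \cite{Ni} and Simpson \cite{Si}. Suppose that $G=\GL_n$, that the connection is flat, \emph{and} that $D$ has normal crossings. Then the formulas of Ohtsuki \cite{Oh} and Esnault--Viehweg \cite[App.~B]{EV} express the Chern classes through the eigenvalues of the residues, and this case of (i) follows by standard arguments; see \cite{BBT} for nilpotent residues. That method needs commuting residues at normal crossing points, so it gives neither (i) nor (ii) in general.

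The closest recent result is Mochizuki's answer \cite{Mo3} to a question of Esnault and Langer: flat bundles on $X\setminus D$ with bounded rank and irregularity form a bounded family. There each connection is represented by one preferred extension across the boundary, coming from the Deligne--Malgrange lattice. Our stacks see all extensions with the given generic data, and Example \ref{ex:simple} shows that a single flat bundle can have an unbounded set of extensions with simple poles. Theorem \ref{thm:good} bounds all generically good lattices with bounded exponents. The Deligne--Malgrange lattices are a special case, for which the result is Mochizuki's. We do not use \cite{Mo3}, whose proof resolves turning points uniformly in families.

The first part of the paper treats normal crossing divisors. We express $\ch_2$ through the degrees of the eigenbundles of the residues. These degrees are then bounded by a slope argument on $D$ itself, which does not require the residues to commute.

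The second part treats flat connections. Its main step is a lower bound for $\ch_2$ on surfaces (Theorem \ref{thm:ineq}). The bound is quadratic in the exponents and linear in the pole order, and this order of growth is optimal (Example \ref{ex:sharp}). Esnault and Langer expected that controlling the blow-ups in a resolution of turning points would bound Chern classes, and Hu and Teyssier bounded the number of turning points; see \cite{HT}. Our observation is that only the blow-ups centered on the strict transform of $D$ matter, and that a single intersection number bounds how many there are.

\section{Preliminaries}

\subsection{Notation}

Set $d=\dim X$ and $\fg=\mathrm{Lie}(G)$. The vector bundle associated to a $G$-bundle $\cP$ and a representation $W$ is denoted by $\cP(W)$. Degrees and slopes refer to a fixed very ample divisor $H$. Recall that $\ch_2=\frac12c_1^2-c_2$.

If $d\geq2$, we let $\Sigma$ be the geometric generic intersection of $d-2$ members of $|H|$. It is a smooth projective surface over an algebraically closed extension of $k$. The map $\Sigma\to X$ is flat and avoids every closed subset of codimension at least $3$, and $D|_\Sigma$ is reduced. Thus a reflexive sheaf $E$ on $X$ restricts to a vector bundle on $\Sigma$, with $\ch_2(E|_\Sigma)=\ch_2(E)\cdot H^{d-2}$.

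The letter $\phi$ always denotes a $\mathbb{Q}$-linear map $k\to\mathbb{Q}$ with $\phi(1)=1$. We extend it to larger fields when necessary. A finite subset of $k$ has \emph{size at most $B$} if $|\phi|\leq B$ on it for some $\phi$. For $k=\mathbb{C}$, this holds whenever the real parts lie in $(-B,B)$.

\subsection{A boundedness criterion}

We use the following facts about bounded sets of coherent sheaves.
\begin{enumerate}[(B1)]
\item A set of reflexive sheaves $E$ of rank $n$ on $X$ is bounded if $\deg E$ takes finitely many values, $\mu_{\max}(E)$ is bounded above and, when $d\geq2$, $\chi(E|_\Sigma)$ is bounded below. This is Maruyama's theorem \cite{Mar}, in the form of \cite[Thm.~4.4]{La2}.
\item The torsion-free quotients of the members of a bounded set have degree bounded below. Those with degree at most a given number form a bounded set. This is Grothendieck's lemma \cite[Lemma~1.7.9]{HL}. In particular, the direct summands of a bounded set of torsion-free sheaves are bounded.
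\item Boundedness is preserved by tensoring with a fixed sheaf, by reflexive hulls, and by direct image under a projective morphism. This follows from generic flatness and noetherian induction.
\end{enumerate}
A set of $k$-points of an algebraic stack locally of finite type is called \emph{bounded} if it lies in a quasicompact open substack. For vector bundles the two notions agree.

The next lemma is a version of \cite[Lemma~3.3]{Si}.

\begin{lemma}\label{lemma:slope}
Let $\Omega$ be a vector bundle with a derivation $\cO_X\to\Omega$, and choose an injection $\Omega\subset\cO_X(hH)^{\oplus l}$ with $h\geq0$. Let $E$ be torsion-free of rank $n$, and let $\nabla:E\to E\otimes\Omega$ satisfy the Leibniz rule. If all nonzero saturated $\nabla$-stable subsheaves have slope at most $b$, then $\mu_{\max}(E)\leq b+(n-1)hH^d$.
\end{lemma}
\begin{proof}
Let $F$ be the first step of the Harder--Narasimhan filtration after which the slope drops by more than $hH^d$. If there is none, let $F=E$. The $\cO_X$-linear map $F\to(E/F)\otimes\Omega\subset(E/F)(hH)^{\oplus l}$ vanishes by comparison of slopes. So $F$ is $\nabla$-stable, and $b\geq\mu(F)\geq\mu_{\max}(E)-(n-1)hH^d$.
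\end{proof}

\begin{prop}\label{prop:criterion}
Fix $n$, $B$ and an effective divisor $\Delta$. A set of reflexive sheaves $E$ of rank $n$ with connections $\nabla:E\to E\otimes\Omega^1_X(\Delta)$ is bounded if it satisfies the following conditions.
\begin{enumerate}[(a)]
\item For each saturated $\nabla$-stable $F\subset E$ there are rational numbers $b_i$ with $|b_i|\leq B\rk F$ such that $c_1(F)\cdot C=\sum_ib_i\,D_i\cdot C$ for every curve $C$ that is a complete intersection of very ample divisors.
\item If $d\geq2$, then $\ch_2(E|_\Sigma)$ is bounded below.
\end{enumerate}
\end{prop}
\begin{proof}
By (a) and Lemma \ref{lemma:slope}, $\mu_{\max}(E)$ is bounded above. Every divisor is a difference of very ample ones, so (a) also bounds $\deg E$ and $c_1(E|_\Sigma)\cdot K_\Sigma$. By (b) and Riemann--Roch, $\chi(E|_\Sigma)$ is bounded below. Now apply (B1).
\end{proof}

\subsection{Change of group for $G$-connections}

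Let $S$ be a $k$-scheme and $\cP$ a $G$-bundle on $X\times S$. The local connections on $\cP$ relative to $S$ form a torsor under $\cP(\fg)\otimes\Omega^1_X$. A \emph{connection with poles bounded by $\Delta$} is a section of the induced torsor under $\cP(\fg)\otimes\Omega^1_X(\Delta)$. We denote the stack of these by $\Mer_G^\Delta(X)$.

\begin{prop}\label{prop:group}
The stack $\Mer^\Delta_G(X)$ is algebraic and locally of finite type. A set of $k$-points $(\cP,\nabla)$ is bounded if, for each representation $W$ of $G$, the vector bundles $\cP(W)$ form a bounded set.
\end{prop}
\begin{proof}
The sections of an affine $X\times S$-scheme of finite presentation are represented by an affine $S$-scheme of finite presentation \cite[Lemma~2.2]{FH}. Hence $\Mer_G^\Delta(X)\to\Bun_G(X)$ is affine and of finite type.

For $\Bun_G(X)$ we use an embedding as in \cite{To}. Embed $G$ in $\GL_n$. By Chevalley's theorem, $G$ is the stabilizer of a line $kw$ in a representation of $\GL_n$. Let $\mathbb{G}_m$ act by scalars. The stabilizer of the vector $w$ in $G'=\GL_n\times\mathbb{G}_m$ is then isomorphic to $G$. So $G'/G$ is open in the affine variety $Z=\overline{G'w}$.

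Reductions to $G$ of a $G'$-bundle $\cP'$ are the sections of $\cP'\times^{G'}Z$ that land in the open subscheme $\cP'/G$. This is an open condition on $S$, because $X$ is proper. Therefore $\Bun_G(X)\to\Bun_{G'}(X)$ is schematic and of finite type. The target is the stack of pairs of a rank $n$ bundle and a line bundle, and both assertions follow.
\end{proof}

\section{The moduli stack of logarithmic $G$-connections}

\subsection{Logarithmic $G$-connections and residue classes}

Set $X^\circ=X\setminus\mathrm{Sing}(D)$ and $D_i^\circ=D_i\cap X^\circ$. Following Saito \cite{Sa}, a connection on $X\times S$ with poles bounded by $D$ is called \emph{logarithmic} if its connection forms over $X^\circ\times S$ have coefficients in $\Omega^1_{X^\circ}(\log D)$. Near points where $D$ has normal crossings this is the usual notion. The residue along $D_i$ is a section of $\cP(\fg)$ over $D_i^\circ\times S$.

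\begin{defn}
The stack $\Conn_G^{D,O_i}(X)$ classifies logarithmic $G$-connections whose residue along $D_i$ takes values in $\overline{O_i}$, and lies in $O_i$ at the generic point of each fiber of $D_i^\circ\times S\to S$. The substack where the curvature vanishes is $\Flat_G^{D,O_i}(X)$.
\end{defn}

The vanishing of a section of a vector bundle on $Z\times S$, for any variety $Z$, is a closed condition on $S$: locally, expand the section in a $k$-basis of the functions on $Z$. Being logarithmic, being flat, and having residue in $\overline{O_i}$ are conditions of this type. The remaining condition is open. So both stacks are locally closed in $\Mer^D_G(X)$. For a curve, both equal the stack of \cite{FH}.

\subsection{The Atiyah class on a surface}

In this subsection $Y$ is a smooth projective surface, $D\subset Y$ has simple normal crossings, and $C,C'$ denote components of $D$. Let $V$ be a vector bundle. Its Atiyah class $\at(V)\in H^1(Y,\End V\otimes\Omega^1_Y)$ is represented by $\nabla_\beta-\nabla_\alpha$, where the $\nabla_\alpha$ are regular connections on the members $Y_\alpha$ of an affine cover. We normalize the trace maps of Serre duality so that
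\[
\int_C\tr\at(V)=\deg V|_C,\qquad\int_Y\tr\bigl(\at(V)^2\bigr)=2\ch_2(V).
\]

Let $R$ be an endomorphism of $V|_C$. Its eigenvalues are constant, so $V|_C$ is the direct sum of generalized eigenbundles $V_\lambda$. Choose local lifts $R_\alpha$ of $R$ and local equations $t_\alpha$ of $C$, and set
\[
\delta_C(R)=\Bigl[R_\beta\frac{dt_\beta}{t_\beta}-R_\alpha\frac{dt_\alpha}{t_\alpha}\Bigr]\in H^1(Y,\End V\otimes\Omega_Y^1).
\]
This is the connecting homomorphism of the residue sequence. For example, $\at(\cO_Y(C))=\delta_C(1)$. For $\xi\in H^1(Y,\End V\otimes\Omega^1_Y)$ and $R'\in\End(V|_{C'})$ we have
\begin{align}
\int_Y\tr(\delta_C(R)\,\xi)&=\int_C\tr(R\,\xi),\label{eq:F1}\\
\int_C\tr(R\,\delta_{C'}(R'))&=\begin{cases}\tr(RR')\,C^2&\text{if }C'=C,\\ \sum_{p\in C\cap C'}\tr(RR')(p)&\text{if }C'\neq C,\end{cases}\label{eq:F2}\\
\int_C\tr(R\,\at(V))&=\sum_\lambda\lambda\deg V_\lambda.\label{eq:F3}
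\end{align}
Formula \eqref{eq:F1} is the compatibility of trace maps with $0\to\Omega^2_Y\to\Omega_Y^2(C)\to\Omega^1_C\to0$; the sign is fixed by the case of line bundles. The first case of \eqref{eq:F2} holds because $\delta_C(R')$ restricts on $C$ to the cocycle $R'\,d\log(t_\beta/t_\alpha)$. The second is the description of $\int_C$ by residues. For \eqref{eq:F3}, take a full $R$-stable flag of subbundles of $V|_C$ and use local connections that preserve it.

The extra class $\xi$ in the next lemma will be needed for irregular connections.

\begin{lemma}\label{lemma:chern}
Suppose that $\at(V)=-\xi-\sum_C\delta_C(R_C)$. Assume that $\int_Y\tr(\xi^2)=0$, and that $\int_C\tr(P\xi)=0$ for all $C$ and all $P\in k[R_C]$. Let $V_{C,\lambda}$ be the generalized eigenbundles of $R_C$, with projectors $P_{C,\lambda}$. Then
\begin{align}
2\ch_2(V)&=-\sum_{C,\lambda}\lambda\deg V_{C,\lambda},\label{eq:ch}\\
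\deg V_{C,\lambda}&=-\lambda\rk(V_{C,\lambda})\,C^2-\sum_{C'\neq C}\ \sum_{p\in C\cap C'}\tr(P_{C,\lambda}R_{C'})(p).\label{eq:deg}
\end{align}
\end{lemma}
\begin{proof}
The assumptions and \eqref{eq:F1} give $\int_Y\tr(\at(V)\,\xi)=0$. Hence $2\ch_2(V)=-\sum_C\int_C\tr(R_C\at(V))$, and \eqref{eq:F3} yields \eqref{eq:ch}. Next, $\deg V_{C,\lambda}=\int_C\tr(P_{C,\lambda}\at(V))$ and $P_{C,\lambda}\in k[R_C]$. So \eqref{eq:deg} follows from \eqref{eq:F2}.
\end{proof}

If the residues do not commute, their conjugacy classes do not bound the traces in \eqref{eq:deg}. We estimate the degrees in another way.

\begin{prop}\label{prop:nonflat}
There is a constant $c$, depending only on $(Y,D)$, with the following property. Let $V$ be a vector bundle of rank $n$ with a logarithmic connection $\nabla$, not necessarily flat. If the eigenvalues of the residues have size at most $B$, then $|\ch_2(V)|\leq c\,nB(B+n)$.
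\end{prop}
\begin{proof}
Let $R_C$ be the residues. Subtracting the forms $R_{C,\alpha}\,dt_{C,\alpha}/t_{C,\alpha}$ from $\nabla$ gives regular local connections. Thus $\at(V)=-\sum_C\delta_C(R_C)$, and \eqref{eq:ch} holds.

Fix $C$. The connection preserves $V(-C)$, so it induces an operator
\[
\overline\nabla:V|_C\to V|_C\otimes\Omega^1_Y(\log D)|_C .
\]
It satisfies the Leibniz rule for the derivation $\cO_C\to\Omega^1_C\subset\Omega_Y^1(\log D)|_C$. Let $W\subset V|_C$ be a $\overline\nabla$-stable subbundle. Taking residues, we see that $R_C$ preserves $W$, and that $R_{C'}(p)$ preserves the fiber $W_p$ for $p\in C\cap C'$.

The operators $\overline\nabla-R_C\,dt_{C,\alpha}/t_{C,\alpha}$ are local logarithmic connections on $W$ over the curve $C$, with residues $R_{C'}(p)|_{W_p}$. The connections they induce on $\det W$ differ on overlaps by $-\tr(R_C|_W)\,d\log(t_{C,\beta}/t_{C,\alpha})$. Computing $\at(\det W)$ from them, we get
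\[
\deg W=-\tr(R_C|_W)\,C^2-\sum_{C'\neq C}\ \sum_{p\in C\cap C'}\tr\bigl(R_{C'}(p)|_{W_p}\bigr).
\]
Each trace here is a sum of $\rk W$ eigenvalues of a residue. Applying $\phi$ gives $|\mu(W)|\leq B\,(|C^2|+C\cdot(D-C))$.

Lemma \ref{lemma:slope}, applied on $C$, now shows that $\mu_{\max}(V|_C)\leq c'(B+n)$, where $c'$ depends only on $(Y,D)$. The same holds for $V^\vee$. The direct summands $V_{C,\lambda}$ therefore satisfy $|\mu(V_{C,\lambda})|\leq c'(B+n)$. To finish, apply $\phi$ to \eqref{eq:ch}.
\end{proof}

\subsection{Unbounded examples over the projective plane}

Let $C=\{x_2=0\}\subset\mathbb{P}^2$, with coordinate $z=x_1/x_0$. For $s\geq1$, let $W_s\subset\cO_C^2$ be the line subbundle of degree $-2s$ spanned generically by $(z^s,z^{-s})$. Set
\[
E_s=\ker\bigl(\cO^2_{\mathbb{P}^2}\to\cO_C^2/W_s\bigr).
\]
This is a vector bundle with $c_2(E_s)=2s$, so the set $\{E_s\}$ is unbounded.

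\begin{example}\label{ex:lines}
Let $D=\{x_0x_1x_2(x_0+x_2)(x_1+x_2)=0\}$. The matrices $N_\pm=\frac12\left(\begin{smallmatrix}1&\pm1\\ \mp1&-1\end{smallmatrix}\right)$ are nilpotent, and their sum is $\mathrm{diag}(1,-1)$. Consider the connection
\[
\nabla_s=d-sN_+\,d\log\frac{x_1}{x_0}-sN_-\,d\log\frac{x_1+x_2}{x_0+x_2}
\]
on $\cO^2_{\mathbb{P}^2}$. Its restriction to $C$ is $d-\mathrm{diag}(s,-s)\,dz/z$, which preserves $W_s$.

Near the generic point of $C$, choose an equation $t$ of $C$ and a frame $e_1,e_2$ with $e_1|_C\in W_s$. The coefficient of $e_2$ in $\nabla_se_1$ lies in $t\,\Omega^1+\cO\,dt$. So in the frame $e_1,te_2$ of $E_s$ the connection is logarithmic along $C$, and its residue is triangular with eigenvalues $0$ and $1$. Along the other four lines the residue is nonzero and nilpotent. These residue classes do not depend on $s$. Hence the corresponding stack $\Conn_{\GL_2}^{D,O_i}(\mathbb{P}^2)$ is not quasicompact.
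\end{example}

\begin{example}\label{ex:simple}
The trivial connection induces a flat connection $E_s\to E_s\otimes\Omega^1(C)$. On every curve germ transversal to $C$, it is isomorphic to $d+\mathrm{diag}(0,1)\,dt/t$. Thus flat connections with a simple pole on a line and a fixed transversal formal type can be unbounded. These connections are not logarithmic.
\end{example}

\section{Flat meromorphic $G$-connections}

\subsection{Lattices and their exponents}

Let $M$ be a flat vector bundle of rank $n$ on $X\setminus D$. A \emph{lattice} in $M$ is an extension to a reflexive coherent sheaf on $X$. For a component $Z$ of $D$, let $\fo_Z$ be the completed local ring at its generic point, with fraction field $K_Z$ and uniformizer $t$. To give a lattice is the same as to give an $\fo_Z$-lattice in $M\otimes K_Z$ for each $Z$.

By an \emph{extension} $\fo'$ of $\fo_Z$ we mean the valuation ring of a finite Galois extension $K'/K_Z$. The logarithmic forms over $\fo'$ are spanned by $\Omega^1_X$ and $dt/t$. We normalize residues and pole orders so that $dt/t$ has residue $1$ and $1/t$ has pole order $1$.

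\begin{defn}
An $\fo'$-lattice $L\subset M\otimes K'$ is \emph{split} if $L=\bigoplus_{\fa\in K'/\fo'}L_\fa$, where $\nabla-d\fa$ is a logarithmic connection on $L_\fa$. The $\fa$ that occur are the \emph{irregular values}. The eigenvalues of the residues are the \emph{exponents}; by flatness they lie in $k$.

A lattice $E$ on $X$ is \emph{split} if, for each $Z$, the lattice $E\otimes\fo'$ is split for some unramified extension $\fo'$ of $\fo_Z$. It is \emph{good of level $m$} if each $E\otimes\fo_Z$ is the module of invariants of a Galois-stable split lattice $L$, over an extension with ramification index dividing $m$. In that case we regard $L$ as chosen, and call its exponents the exponents of $E$.
\end{defn}

These conditions involve only the generic points of $D$. A bundle with a flat logarithmic connection is split, with $0$ as its only irregular value.

We recall the Hukuhara--Levelt--Turrittin theorem for flat connections \cite{Mal,An}. There is a split lattice over some extension of ramification index $n!$. The resulting decomposition $M\otimes K'=\bigoplus M_\fa$ is unique, and it is compatible with horizontal maps and with extension of scalars. Over an extension of ramification index $e$, any two split lattices have the same exponents modulo $\frac1e\mathbb{Z}$. If split lattices exist over this extension, exactly one has all its exponents in $\phi^{-1}([0,1/e))$. We call it the \emph{canonical} lattice. It is Galois-stable by uniqueness.

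The \emph{irregularity} $\irr_Z(M)$ is the sum of the pole orders of the irregular values, counted with multiplicity. It is an integer.

Suppose that $E$ is good and that its irregular values have pole order at most an integer $N$. Then $\nabla E\subset E\otimes\Omega^1_X((N+1)D)$. Let $g:X_1\to X$ be a generically finite surjection from a smooth projective variety, and let $Z_1$ have multiplicity $e$ in $g^*D$. Along $Z_1$, the connection has a pole of order at most $(N+1)e$ on the lattice generated by $g^*E$. Therefore
\begin{equation}\label{eq:pole}
\text{the irregular values of $g^*M$ along $Z_1$ have pole order at most $(N+1)e$.}
\end{equation}

We will also use Kawamata covers \cite[Prop.~4.1.12]{Laz}. Given a simple normal crossing divisor on a smooth projective variety and an integer $e$, there is a finite flat cover by a smooth projective variety on which the divisor pulls back to $e$ times a simple normal crossing divisor, and on which the reduced preimage of each component is smooth. If $n!$ divides $e$, then by Abhyankar's lemma the pullback of $M$ has split lattices over unramified extensions.

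\subsection{Turning points}

In this subsection $Y$ is a smooth projective surface, $D\subset Y$ has simple normal crossings, and $M$ is a flat bundle of rank $n$ on $Y\setminus D$. For $p\in D$ write $A=\widehat{\cO}_{Y,p}=k[[x,y]]$, where $D$ is given by $x=0$ or by $xy=0$.

A \emph{good decomposition} at $p$ is a decomposition of connections $M\otimes A=\bigoplus M_\fa$, indexed by elements of $A(*D)/A$, with two properties. First, $\nabla-d\fa$ is logarithmic on some free $A$-lattice of $M_\fa$. Second, each nonzero $\fa$ and each nonzero difference $\fa-\fb$ is a unit times $x^{-i}y^{-j}$ with $i,j\geq0$.

The point $p$ is a \emph{turning point} if there is no good decomposition even after adjoining roots of the equations of the branches of $D$. At the other points roots of order $n!$ suffice, since the Galois group permutes at most $n$ values $\fa$. Set
\[
\Irr_Y=\sum_{C\subset D}\irr_C(M\oplus\End M)\,C .
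\]

\begin{thm}[Kedlaya, Mochizuki]\label{thm:KM}
\quad
\begin{enumerate}[(i)]
\item After a finite sequence of point blow-ups over $D$, the pullback of $M$ has no turning points.
\item Let $\sigma:Y'\to Y$ be the blow-up of a turning point, with exceptional curve $C_p$. Then $\Irr_{Y'}=\sigma^*\Irr_Y-m_pC_p$ for an integer $m_p\geq1$.
\end{enumerate}
\end{thm}

Part (i) is \cite[Thm.~1.1]{Mo1} or \cite[Thm.~6.4.1]{Ke1}. Part (ii) restates Kedlaya's numerical criterion \cite[Thms.~3.2.2, 4.4.2]{Ke1}. The criterion says that the irregularities of $M$ and $\End M$ along the monomial valuations at $p$ are convex homogeneous functions on $[0,\infty)^2$, and that both are linear exactly when $p$ is not a turning point. If $F$ is their sum, then $m_p=F(1,0)+F(0,1)-F(1,1)$.

When there are no turning points, the irregular values do not contribute to Chern numbers. Formulas of this kind are due to Mochizuki \cite{Mo2}. We give an algebraic proof of the version we need.

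\begin{prop}\label{prop:irregular}
Suppose that $M$ has a good decomposition at every point of $D$, and let $V$ be a split lattice. Then there are endomorphisms $R_C$ of $V|_C$ for which \eqref{eq:ch} and \eqref{eq:deg} hold. Their eigenvalues are the exponents of $V$ along $C$, and they commute at the crossing points of $D$.
\end{prop}
\begin{proof}
The sheaf $V$ is locally free, because it is reflexive on a smooth surface.

\medskip
\noindent\emph{Step 1: the local structure.} Fix $p\in D$ and let $P_\fa$ be the projectors of the good decomposition. We claim that they preserve $V\otimes A$, and that the flat connection $\nabla'=\nabla-\sum d\fa\,P_\fa$ is logarithmic on $V\otimes A$. Poles can be detected in codimension one. So it suffices to check this for a branch $C=\{x=0\}$, over the ring $A_C=k((y))[[x]]$, which contains $\fo_C$.

Group the $\fa$ according to their class in $A_C[1/x]/A_C$. By uniqueness, this recovers the decomposition at the generic point of $C$. Since $V$ is split, $V\otimes A_C$ is a direct sum over the groups. Let $V_0$ be the summand for the group of $\fa_0$. Then $\nabla-d\fa_0$ is logarithmic along $C$ on $V_0$.

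The good decomposition gives a second $A_C$-lattice $L=\bigoplus L_\fa$ in $V_0[1/x]$. Choose $c$ with $x^cL\subset V_0\subset x^{-c}L$. Both lattices are stable under $(\nabla-d\fa_0)_{\partial/\partial y}$. Thus $V_0/x^cL$ is a differential submodule, over $k((y))$, of
\[
\bigoplus_\fa x^{-c}L_\fa/x^cL_\fa .
\]
The summand indexed by $\fa$ has the single irregular value $(\fa-\fa_0)|_{x=0}$. These values are distinct modulo $k[[y]]$, because within a group $\fa-\fb$ is a unit times a negative power of $y$. So every differential submodule is the sum of its intersections with the summands. This shows that the $P_\fa$ preserve $V_0$.

Finally, $d(\fa-\fa_0)$ has no pole along $C$. Hence $\nabla'$ is logarithmic on $V_0$, with the same residue as $\nabla-d\fa_0$. This proves the claim.

\medskip
\noindent\emph{Step 2: removing the irregular part.} Let $\mathcal{K}\subset\End V$ be the sheaf of sections $\kappa$ for which $\nabla\kappa$ has no pole. It is the kernel of an $\cO_Y$-linear map, so its formation commutes with completion. The quotient $\mathcal{Q}=(\End V)(*D)/\mathcal{K}$ is supported on $D$ and has no nonzero section with finite support. So $\mathcal{Q}_p$ injects into the sum of the stalks of $\mathcal{Q}$ at the generic points of the branches through $p$.

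The class of $\sum\fa P_\fa$ in $\mathcal{Q}\otimes A$ does not depend on the representatives of the $\fa$, since $P_\fa\in\mathcal{K}\otimes A$. The same expression, formed at the generic point of $C$, is Galois invariant. It therefore defines an element $\Psi_C$ of the generic stalk of $\mathcal{Q}$. By Step 1 the two classes agree in $\mathcal{Q}\otimes A_C$. Since $A$ is faithfully flat over $\cO_{Y,p}$, the $\Psi_C$ come from $\mathcal{Q}_p$ for every $p$. They thus form a global section of $\mathcal{Q}$.

Lift this section to $\Psi_\alpha\in(\End V)(*D)$ on an affine cover. At each $p$, the connection $\nabla-\nabla(\Psi_\alpha)$ differs from $\nabla'$ by a form without poles. So it is logarithmic, and its residues glue to endomorphisms $R_C$. These are locally the residues of the flat connection $\nabla'$. Hence they commute at crossing points and have the stated eigenvalues. With $\kappa_{\alpha\beta}=\Psi_\beta-\Psi_\alpha\in\mathcal{K}$, we obtain
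\[
\at(V)=-\xi-\sum_C\delta_C(R_C),\qquad\xi=[\nabla\kappa_{\alpha\beta}].
\]

\medskip
\noindent\emph{Step 3: the hypotheses of Lemma \ref{lemma:chern}.} By flatness,
\[
\tr(\nabla\kappa_{\alpha\beta}\wedge\nabla\kappa_{\beta\gamma})=d\tr(\kappa_{\alpha\beta}\nabla\kappa_{\beta\gamma}).
\]
So $\tr(\xi^2)$ lies in the image of $d:H^2(Y,\Omega_Y^1)\to H^2(Y,\Omega_Y^2)$. This map vanishes by Hodge theory.

Let $P\in k[R_C]$ and $\kappa\in\mathcal{K}$. Near a general point $p\in C$, the endomorphism $P$ commutes with the $P_\fa$, and it is horizontal for $\nabla'$ in the direction of $C$. Also $\nabla\kappa$ and $\nabla'\kappa$ have the same diagonal blocks. Hence $\tr(P\nabla\kappa)=d\tr(P\kappa)$ as forms on $C$. So $\tr(P\xi)$ lies in the image of $d:H^1(C,\cO_C)\to H^1(C,\Omega_C^1)$, which also vanishes.
\end{proof}

\subsection{An inequality for the second Chern character}

Now let $X$ be a surface and $D$ any reduced divisor. Fix a sequence of point blow-ups $X_0\to X$ over $D$ such that the preimage of $D$ has simple normal crossings and the strict transforms $D_i'$ are disjoint. This choice is independent of the connection.

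\begin{thm}\label{thm:ineq}
Let $E$ be a split lattice in a flat bundle $M$ of rank $n$. Let $q_i=\sum\phi(\lambda)^2$, where $\lambda$ runs over the $n$ exponents along $D_i$. Then
\[
2\ch_2(E)\ \geq\ \sum_{i\in I}q_i\,\bigl(D_i'^2-\Irr_{X_0}\cdot D_i'\bigr).
\]
In particular, suppose that the exponents have size at most $B$ and the irregular values have pole order at most $N$. Then $\ch_2(E)\geq-c\,n^3B^2(N+1)$, where $c$ depends only on $(X,D)$.
\end{thm}
\begin{proof}
The second assertion follows from the first and \eqref{eq:pole}.

Starting from $X_0$, blow up turning points one at a time. A resolution as in Theorem \ref{thm:KM}(i) cannot be an isomorphism over a turning point, so it dominates every stage of this process. Hence the process stops, at a surface $\pi:\widetilde X\to X$ without turning points. Let $\widetilde D_i$ be the strict transform of $D_i$.

Choose a multiple $e$ of $n!$ such that $e\,\phi(\lambda)\in\mathbb{Z}$ for all exponents $\lambda$ of the canonical lattices along the components of $\pi^{-1}(D)$. Let $f:Y\to\widetilde X$ be a Kawamata cover with ramification index $e$ along $\pi^{-1}(D)$. Set $g=\pi\circ f$ and $D_Y=g^{-1}(D)_{\mathrm{red}}$. Then $g^*M$ has a good decomposition at every point of $D_Y$. Its canonical lattices, taken over unramified extensions, have all their exponents in $\ker\phi$.

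\medskip
\noindent\emph{Step 1: $\widetilde D_i^2\geq D_i'^2-\Irr_{X_0}\cdot D_i'$.} We first show that $\Irr_Y\cdot C\geq0$ for each component $C$ of $D_Y$; compare the nefness theorem of \cite{Ke3}. Multiply the leading terms of the nonzero irregular values of $g^*(M\oplus\End M)$ along $C$, with multiplicities. The product is Galois invariant, so it defines a nonzero rational section of $\cO_Y(\Irr_Y)|_C$. At any $p\in C$, it is the restriction of a product of some of the nonzero irregular values at $p$. Each of these values is a unit times a monomial with nonpositive exponents, and the product of all of them generates $\cO_Y(\Irr_Y)$ at $p$. So the section is regular, and $\Irr_Y\cdot C\geq0$.

Since $\Irr_Y=f^*\Irr_{\widetilde X}$, it follows that $\Irr_{\widetilde X}\cdot\widetilde D_i\geq0$. Suppose that $b_i$ of the centers of $\widetilde X\to X_0$ lie on the successive strict transforms of $D_i'$. Then $\widetilde D_i^2=D_i'^2-b_i$, while Theorem \ref{thm:KM}(ii) gives
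\[
0\leq\Irr_{\widetilde X}\cdot\widetilde D_i\leq\Irr_{X_0}\cdot D_i'-b_i .
\]

\medskip
\noindent\emph{Step 2: an auxiliary lattice.} Call a component of $D_Y$ \emph{dominant} if it lies over some $\widetilde D_i$. The dominant components are pairwise disjoint, and $g$ contracts the others. Let $V$ be the lattice in $g^*M$ that equals $g^*E$ along the dominant components and is canonical along the contracted ones. It is split, so Proposition \ref{prop:irregular} applies.

Let $C$ be dominant. Every other component $C'$ that meets $C$ is contracted. Since $R_C$ and $R_{C'}$ commute, each trace in \eqref{eq:deg} is a sum of exponents along $C'$, and so it is killed by $\phi$. Therefore $\deg V_{C,\lambda}=-\phi(\lambda)\rk(V_{C,\lambda})\,C^2$.

Now apply $\phi$ to \eqref{eq:ch}. The contracted components contribute nothing. The exponents along a component over $\widetilde D_i$ are $e$ times those of $E$ along $D_i$. Hence
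\[
2\ch_2(V)=\sum_iq_i\sum_{f(C)=\widetilde D_i}e^2C^2=\sum_iq_i\,(f^*\widetilde D_i)^2=\deg(g)\sum_iq_i\,\widetilde D_i^2 .
\]

\medskip
\noindent\emph{Step 3: $\ch_2(V)\leq\ch_2(g^*E)$.} This is an estimate for a local second Chern class in the spirit of \cite{Wa,La1}. Let $\Gamma\subset X$ be the finite set over which $\pi$ is not an isomorphism. The bundles $V$ and $g^*E$ agree outside $g^{-1}(\Gamma)$.

Trivialize $E$ on a dense open set containing $\Gamma$. The standard flag induces saturated filtrations of $g^*E$ and of $V$. Their graded pieces have the form $L_j\otimes I_j$ and $L_j(Z_j)\otimes I_j'$ respectively. Here $L_j$ is a line bundle, $Z_j$ is a divisor supported in $g^{-1}(\Gamma)$, and $I_j,I_j'$ are ideals of finite colength that agree outside $g^{-1}(\Gamma)$.

Both $L_j$ and $I_j$ are trivial near $g^{-1}(\Gamma)$. So $L_j\cdot Z_j=0$ and $I_j'\subset I_j$. Moreover $Z_j^2\leq0$ by the Hodge index theorem, because $Z_j\cdot g^*H=0$. Thus
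\[
\ch_2(V)-\ch_2(g^*E)=\sum_j\Bigl(\tfrac12Z_j^2-\mathrm{length}(I_j/I_j')\Bigr)\leq0 .
\]
Since $\ch_2(g^*E)=\deg(g)\ch_2(E)$ and $q_i\geq0$, the three steps prove the theorem.
\end{proof}

\begin{example}\label{ex:sharp}
The order of growth $B^2N$ is attained in rank $2$. Let $X=\mathbb{P}^1\times\mathbb{P}^1$, and let $D$ be the union of the four lines where $x$ or $y$ is $0$ or $\infty$. Put $w=y^N/x$ and define $M$ by
\[
\nabla e_1=-dw\,e_1,\qquad\nabla e_2=\frac{dw}{w}\,e_1 .
\]
Along the poles of $w$, the formal section $e_2+ue_1$ is horizontal, where $u=\sum_{j\geq0}(-1)^jj!\,w^{-j-1}$. Let $E$ be the lattice spanned by $x^{2b}e_1$ and $e_2+ue_1$ along $F=\{x=0\}$, and by $e_1,e_2$ elsewhere. It is split, and its only nonzero exponent is $2b$.

There is an exact sequence $0\to\cO_X(-2bF)\to E\to I\to0$, where $I$ is the ideal of functions $h$ such that $hu$ is regular modulo $x^{2b}$. It is cosupported at the origin. For $N=1$, multiplication by $u$ on forms of degree $l\leq2b-2$ gives polar parts described by the matrix $\bigl((-1)^{i+j}(i+j)!\bigr)$ of size $(l+1)\times(2b-1-l)$. This matrix has maximal rank, since the square matrices $((i+j)!)$ are positive definite. So $I$ has colength $\sum_l\min(l+1,2b-1-l)=b^2$. The substitution $y\mapsto y^N$ multiplies the colength by $N$. Hence $\ch_2(E)=-Nb^2$.
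\end{example}

\subsection{Quasicompactness}

We return to a variety $X$ of any dimension and an arbitrary reduced divisor $D$.

\begin{thm}\label{thm:good}
Fix $n,m,N$ and $B$. Consider all good lattices of level $m$ in flat bundles of rank $n$ on $X\setminus D$, with irregular values of pole order at most $N$ and exponents of size at most $B$. They form a bounded set.
\end{thm}
\begin{proof}
We first treat split lattices $E$, using Proposition \ref{prop:criterion} with $\Delta=(N+1)D$. Let $F\subset E$ be saturated and $\nabla$-stable. The decomposition by irregular values is compatible with subconnections. So $F$ is split, and its exponents are among those of $E$. Let $\lambda_i$ be their sum along $D_i$. The exact forms $d\fa$ have no residue, so the residue theorem for $\det F$ on a generic complete intersection curve $C$ gives
\begin{equation}\label{eq:residue}
c_1(F)\cdot C=-\sum_i\lambda_i\,D_i\cdot C .
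\end{equation}
Applying $\phi$ yields condition (a). The restriction $E|_\Sigma$ is split with the same exponents and pole orders, so Theorem \ref{thm:ineq} yields condition (b).

For the general case, fix $g:X_1\to X$, the composition of a log resolution of $D$ that is an isomorphism over $X^\circ$ with a Kawamata cover of ramification index $e=m\cdot n!$. Given a good lattice $E$ in $M$, we define a split lattice $E_1$ in $g^*M$.

Let $Z$ be a component of $g^{-1}(D)$ that dominates $D_i$, and let $L$ be the split $\fo'$-lattice that defines $E$ along $D_i$. By Abhyankar's lemma, the compositum of $K'$ and $K_Z$ is unramified over $K_Z$. Over it $L$ generates a Galois-stable split lattice, which descends to $\fo_Z$. We take this as $E_1$ along $Z$. Along the other components we take the canonical lattice.

The exponents of $E_1$ have size at most $\max(eB,1)$, and its pole orders are bounded by \eqref{eq:pole}. By the first case the $E_1$ are bounded. By (B3), so are the sheaves $(g_*E_1)^{\vee\vee}$.

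The natural map $M\to g_*g^*M$ sends $E$ into $(g_*E_1)^{\vee\vee}$. The trace sends $(g_*E_1)^{\vee\vee}$ back into $E$. Indeed, all conjugates of an element of $E_1\otimes\fo_Z$ lie in the lattice generated by $L$ over an algebraic closure of $K_{D_i}$, and the invariants of that lattice are $E\otimes\fo_{D_i}$. The composition of the two maps is multiplication by $\deg g$. So $E$ is a direct summand of $(g_*E_1)^{\vee\vee}$, and we conclude by (B2).
\end{proof}

Two meromorphic connections, on reflexive sheaves or on $G$-bundles, have the \emph{same formal type} if for each $i$ they become isomorphic over some unramified extension of $\fo_{D_i}$. The isomorphism must identify the bundles themselves, not only their restrictions to the fraction field.

\begin{thm}\label{thm:formal}
Let $E_0$ be any lattice in a flat bundle $M_0$ of rank $n$ on $X\setminus D$. The lattices $E$, in flat bundles $M$ on $X\setminus D$, that have the same formal type as $E_0$ form a bounded set.
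\end{thm}
\begin{proof}
The lattice $E$ need not be good. We will recover it from a good lattice in $\Hom(M_0,M)$.

Fix $\phi$ and $i$. Choose an unramified extension $\fo'$ of $\fo_{D_i}$ over which $E_0$ and $E$ become isomorphic. Enlarge it so that the $k$-vector space $U$ of horizontal maps $E_0\otimes\fo'\to E\otimes\fo'$ has the largest possible dimension. Choose an extension $\fo''\supset\fo'$ of ramification index $n!$ over which $M_0$ has a split lattice. Let $\Lambda$ be the canonical $\fo''$-lattice of $\Hom(M_0,M)$. Let $c\geq0$ be the least integer such that the Galois invariants of $t^c\Lambda$ lie in $\Hom(E_0,E)\otimes\fo_{D_i}$. Set
\[
L_i=\fo''U+t^c\Lambda .
\]
This lattice is Galois-stable. It is split, because the elements of $U$ are horizontal and hence lie in the summand with irregular value $0$.

Let $\mathcal{L}$ be the good lattice on $X$ defined by the $L_i$. Taking invariants is exact, so $\mathcal{L}\subset\mathcal{H}om(E_0,E)$ and $\mathcal{L}\otimes\fo'$ contains $U$. Since $U$ contains an isomorphism, the map $\mathcal{L}\otimes E_0\to E$ is surjective in codimension one.

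A formal isomorphism between $E_0$ and $E$ identifies this construction with the one for $E=E_0$, up to unramified extension. So the exponents and irregular values of $\mathcal{L}$ are independent of $E$. The same holds for the colength of $\mathcal{L}$ in $\mathcal{H}om(E_0,E)$ at the generic point of each $D_i$. By Theorem \ref{thm:good} the sheaves $\mathcal{L}$ are bounded. It follows that $\deg\mathcal{H}om(E_0,E)$, and hence $\deg E$, takes finitely many values.

The image of $\mathcal{L}\otimes E_0\to E$ is torsion-free of degree $\deg E$, and its reflexive hull is $E$. The theorem now follows from (B2) and (B3).
\end{proof}

\begin{defn}\label{defn:G}
A flat meromorphic $G$-connection with poles on $D$ is \emph{split of order at most $N$, with formal residue classes $O_i$}, if the following holds for each $i$. In some trivialization over an unramified extension $\fo'$ of $\fo_{D_i}$, the connection form is $dQ+\omega$. Here $Q\in\mathrm{Lie}(T)\otimes t^{-N}\fo'$ for a torus $T\subset G$, and $\omega$ is a logarithmic form that commutes with $Q$ and has residue in $O_i$. The element $Q$ is not prescribed.
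\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety, $D$ a reduced divisor, and $G$ a linear algebraic group.
\begin{enumerate}[(i)]
\item $\Flat_G^{D,O_i}(X)$ is of finite type over $k$.
\item If $D$ has simple normal crossings outside a closed subset of codimension at least $3$ in $X$, then $\Conn_G^{D,O_i}(X)$ is of finite type over $k$.
\item The flat $G$-connections that are split of order at most $N$, with formal residue classes $O_i$, form a bounded subset of $\Mer_G^{(N+1)D}(X)$.
\item Let $\Delta$ be an effective divisor supported on $D$. The flat $G$-connections in $\Mer_G^\Delta(X)$ of any one formal type form a bounded subset.
\end{enumerate}
\end{thm}
\begin{proof}
The stacks in (i) and (ii) are locally closed in $\Mer_G^D(X)$, so they are of finite type once their $k$-points are bounded. By Proposition \ref{prop:group}, in all four cases it suffices to bound the vector bundles $E=\cP(W)$ for a fixed representation $W$. The eigenvalues of the orbits $O_i$ on $W$ form a finite set, of size at most $B$ for some $B$.

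In (iii), the eigenspaces of $Q$ are sums of weight spaces of $T$, and $\omega$ preserves them. So $E$ is a split lattice, with irregular values of pole order at most $N$ and exponents of size at most $B$. Theorem \ref{thm:good} applies. Part (i) is the case $Q=0$. In (iv), all the bundles $E$ have the same formal type, so Theorem \ref{thm:formal} applies.

For (ii) we use Proposition \ref{prop:criterion} with $\Delta=D$. A saturated $\nabla$-stable subsheaf $F\subset E$ is preserved by the residue at the generic point of $D_i$. The trace $\lambda_i$ of the residue on $F$ is a sum of $\rk F$ of the given eigenvalues. Formula \eqref{eq:residue} holds by the residue theorem, and it gives condition (a). If $d\geq2$, then $D|_\Sigma$ has simple normal crossings by Bertini's theorem. Proposition \ref{prop:nonflat} then gives condition (b), which completes the proof.
\end{proof}

\end{document}
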